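# The Cauchy Relations at Finite Strain: A Converse of Cauchy's Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hehl and Itin identified the Cauchy relations with the vanishing of the 6-component irreducible piece of the elasticity tensor. We find all energies of a simple lattice for which this piece vanishes at *every* strain. In three or more dimensions they are exactly the Ewald sums, without any assumption on growth or range of interaction. Hence they are limits of central-force energies, and they derive from a unique pair potential if they decay fast enough under dilation. In two dimensions the classification fails.

## 1. Elasticity of a simple lattice

In the elasticity theory of crystals, a homogeneously deformed simple (Bravais) lattice in $n$ dimensions is described by the Gram matrix $C_{ij}$ of a lattice basis, $i,j,\dots=1,\dots,n$. This matrix ranges over the cone $\mathcal P$ of positive definite matrices, and $V=\sqrt{\det C}$ is the volume per atom.¹ The energy per atom does not depend on the choice of the basis, see Ericksen [1]:

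$$W(\gamma^TC\gamma)=W(C),\qquad \gamma\in GL(n,\mathbb Z).\tag{1}$$

Any real function on $\mathcal P$ with this property will be called an *energy*. Energies are $C^\infty$ unless stated otherwise. Except in the Appendix, $n\ge3$.

If the state $C$ is taken as reference, the Green strain is $\delta C/2$. The elasticity tensor of this state therefore reads

$$c^{ijkl}(C)=\frac4V\,\partial^{ij}\partial^{kl}W .\tag{2}$$

Under $GL(n,\mathbb R)$ it splits into two irreducible pieces,

$$c^{ijkl}={}^{(1)}c^{ijkl}+{}^{(2)}c^{ijkl},\qquad {}^{(1)}c^{ijkl}:=c^{(ijkl)},\tag{3}$$

with $21=15\oplus6$ for $n=3$. The Cauchy relations are ${}^{(2)}c^{ijkl}=0$, see Hehl and Itin [2]. At a single state this is an algebraic condition. Imposed on all of $\mathcal P$, it becomes the system of differential equations

$$\partial^{ij}\partial^{kl}W=\partial^{ik}\partial^{jl}W ,\tag{4}$$

which is preserved by every substitution $C\to g^TCg$ with $g\in GL(n,\mathbb R)$. We call an energy that solves (4) a *Cauchy energy*.

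> ¹ Repeated upper and lower indices are summed. We write $C[x]:=C_{ij}x^ix^j$, $C^{ij}:=(C^{-1})^{ij}$, and $e(t):=\exp(2\pi it)$. The symmetric derivative $\partial^{ij}$ is defined by $dW=\partial^{ij}W\,dC_{ij}$. A primed sum runs over $\mathbb Z^n\setminus\{0\}$. An integer vector is *primitive* if the greatest common divisor (gcd) of its components is 1.

## 2. Lattice sums in real and in reciprocal space

Let $\mathcal S$ be the space of smooth real functions on $(0,\infty)$ which, with all their derivatives, decrease faster than any power at infinity. Nothing is required at $0$. For $\varphi,\psi\in\mathcal S$ we define

$$E_\varphi(C):={\sum_m}'\varphi(C[m]),\qquad E^*_\psi(C):=\frac1V{\sum_k}'\psi(C^{-1}[k]).\tag{5}$$

Both series converge locally uniformly with all derivatives, and both obey (1). The first is the energy of central forces with pair potential $2\varphi(r^2)$. We call $E_\varphi+E^*_\psi$ an *Ewald sum*, after [3].

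Every Ewald sum is a Cauchy energy. For $E_\varphi$ this is Cauchy's observation that $\partial^{ij}\partial^{kl}\varphi(C[m])=\varphi''\,m^im^jm^km^l$ is totally symmetric. For a term of $E^*_\psi$, Eq. (4) at a given $C$ is linear in the three numbers $\psi,\psi',\psi''$. It holds for $\psi(t)=e^{-\pi t/s}$, $s>0$, because

$$V^{-1}e^{-\pi C^{-1}[k]/s}=s^{n/2}\int_{\mathbb R^n}e^{-\pi sC[x]}\,e(k\cdot x)\,dx .$$

Three different values of $s$ give three independent triples $(\psi,\psi',\psi'')$. Thus it holds for all $\psi$.

If $\chi(|x|^2)$ is a Schwartz function on $\mathbb R^n$ with Fourier transform $\hat\chi(|\xi|^2)$, Poisson summation gives

$$E_\chi+\chi(0)=E^*_{\hat\chi}+\hat\chi(0)/V .\tag{6}$$

Combining two Gaussians, we can prescribe $\chi(0)$ and $\hat\chi(0)$ freely. So every function $A+B/V$, with constants $A$ and $B$, is an Ewald sum.

For an energy $W=h(V)$, we use $\partial^{ij}V=\frac12VC^{ij}$ and find

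$$c^{ijkl}=\lambda\,C^{ij}C^{kl}+\mu\,(C^{ik}C^{jl}+C^{il}C^{jk}),\qquad \lambda=Vh''+h',\quad\mu=-h' .\tag{7}$$

Here (4) means $\lambda-\mu=(Vh)''=0$. Consequently, the functions $A+B/V$ are the only Cauchy energies that depend on the volume alone.

Our main result is that there are no further solutions.

**(A)** *For $n\ge3$ and any smooth energy $W$,*

$$\boxed{\ {}^{(2)}c^{ijkl}=0\ \text{ at every strain}\quad\Longleftrightarrow\quad W=E_\varphi+E^*_\psi\ \text{ with }\varphi,\psi\in\mathcal S .\ }\tag{8}$$

*The pair $(\varphi,\psi)$ is unique up to adding $(\chi,-\hat\chi)$, with $\chi$ as in (6) and $\chi(0)=\hat\chi(0)=0$.*

The proof occupies Secs. 3 to 5. In Sec. 6 we relate (A) to earlier work and draw the consequences for central forces.

## 3. Mapping the energy to a function of two variables

We single out the first basis vector and complete the square:

$$C[x]=a\,(x^1+b_\alpha x^\alpha)^2+D_{\alpha\beta}x^\alpha x^\beta,\qquad\alpha,\beta,\ldots=2,\dots,n.\tag{9}$$

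Then $a>0$, $b\in\mathbb R^{n-1}$, and the positive definite matrix $D$ are global coordinates on $\mathcal P$, with

$$C_{11}=a,\qquad C_{1\alpha}=ab_\alpha,\qquad C_{\alpha\beta}=D_{\alpha\beta}+ab_\alpha b_\beta .$$

A shear $x^1\to x^1+v_\alpha x^\alpha$ acts as $b\to b+v$. By (1), an energy is periodic in $b$:

$$W=\sum_{k\in\mathbb Z^{n-1}}w_k(a,D)\,e(k\cdot b).\tag{10}$$

Now let $W$ be a Cauchy energy. We denote the derivatives in the new coordinates by $\partial_a,\partial_b^\alpha,\partial_D^{\alpha\beta}$. At $b=0$, the chain rule yields

$$\partial_D^{\alpha\beta}W=\partial^{\alpha\beta}W,\qquad \partial_b^\gamma\partial_D^{\alpha\beta}W=2a\,\partial^{1\gamma}\partial^{\alpha\beta}W,\qquad \partial_a\partial_D^{\alpha\beta}W=\partial^{11}\partial^{\alpha\beta}W,$$

$$\partial_b^\alpha\partial_b^\beta W=4a^2\,\partial^{1\alpha}\partial^{1\beta}W+2a\,\partial^{\alpha\beta}W .$$

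Therefore (4) implies

$$\partial_b^\gamma\partial_D^{\alpha\beta}W=\partial_b^\alpha\partial_D^{\gamma\beta}W,\qquad \partial_b^\alpha\partial_b^\beta W=(4a^2\partial_a+2a)\,\partial_D^{\alpha\beta}W .\tag{11}$$

Since (4) is invariant under real shears, (11) holds for all $b$.

Let $k\ne0$. The first equation of (11) says that every column of the symmetric matrix $\partial_D^{\alpha\beta}w_k$ is parallel to $k$. This matrix is then a multiple of $k^\alpha k^\beta$. Hence $w_k$ is constant on the level sets of $D\mapsto D[k]$, which are convex, and it is a smooth function of $a$ and $D[k]$ alone.

For $\gamma'\in GL(n-1,\mathbb Z)$, Eq. (1) gives $w_{\gamma'k}(a,D)=w_k(a,\gamma'^TD\gamma')$. This group is transitive on the primitive vectors. Thus one function $G$ describes all primitive coefficients:

$$w_k=2\sqrt p\;G(p,q),\qquad p:=1/a,\quad q:=D[k]\qquad(k\text{ primitive}).\tag{12}$$

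It is real, because $w_{-k}=\overline{w_k}$. We call $G$ the *profile* of $W$. We substitute (12) into the second equation of (11), use $a^2\partial_a=-\partial_p$, and obtain

$$\partial_p\partial_qG=\pi^2G,\qquad p,q>0.\tag{13}$$

The profile decays automatically, by an argument of the kind used in Koecher's principle for modular forms. Since $n\ge3$, we can take the primitive vectors $k=(j,1,0,\dots,0)$, and $D=\tau\cdot\mathbb 1$ with $1\le\tau\le2$. The values $q=\tau(j^2+1)$ cover $[5,\infty)$. The Fourier coefficients of the smooth function $W$, and all their derivatives in $a$ and $\tau$, decrease faster than any power of $j$, uniformly on compact sets. Accordingly, *all derivatives of $G$ decrease faster than any power as $q\to\infty$, locally uniformly in $p$.* A smooth real solution of (13) with this property will be called *admissible*.

Next we compute the profiles of the sums (5). For $p\ge0$, we define an operator on $\mathcal S$ by

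$$T_p\varphi(q):=\int_{\mathbb R}\varphi(q+u^2)\cos(2\pi\sqrt p\,u)\,du .\tag{14}$$

Polar coordinates give $T_0^2\varphi(q)=\pi\int_q^\infty\varphi$. So $T_0$ is a bijection of $\mathcal S$.

In $E_\varphi$, write $m=(m^1,m')$. The terms with $m'=0$ do not depend on $b$. For $m'\neq0$, Poisson summation over $m^1$ produces

$$\sum_{j\in\mathbb Z}e(j\,m'\!\cdot b)\int_{\mathbb R}\varphi(ay^2+D[m'])\,e(-jy)\,dy .$$

A primitive frequency $k=jm'$ arises only from $(j,m')=\pm(1,k)$. The profile of $E_\varphi$ is therefore $T_p\varphi(q)$.

In $E^*_\psi$, write the summation variable as $\xi=(\xi_1,\xi')$. Then $C^{-1}[\xi]=p\,\xi_1^2+D^{-1}[\xi'-\xi_1b]$ and $V^2=a\det D$. The terms with $\xi_1=0$ do not depend on $b$. For $\xi_1\ne0$, Poisson summation over $\xi'$ produces

$$\sqrt p\sum_{j\in\mathbb Z^{n-1}}e(-\xi_1\,j\cdot b)\int_{\mathbb R^{n-1}}\psi(p\,\xi_1^2+|y|^2)\cos\!\big(2\pi\sqrt{D[j]}\,y_1\big)\,dy .$$

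Again two terms contribute to a primitive frequency. Altogether, the profile of $E_\varphi+E^*_\psi$ is

$$G(p,q)=T_p\varphi(q)+T_q\Psi(p),\qquad\Psi:=T_0^{\,n-2}\psi .\tag{15}$$

Here $\Psi$ runs through all of $\mathcal S$ as $\psi$ does. Being profiles, both terms of (15) are admissible.

## 4. Kernel of the mapping

Let us show that *an energy with $w_k=0$ for all primitive $k$ is a function of $V$ alone.* This step uses (1) and $n\ge3$, but not (4).

Put $f(F):=W(F^TF)$ for $F\in GL(n,\mathbb R)$, and let the group act by $(R(g)f)(F):=f(Fg)$. Then $f$ is fixed by $GL(n,\mathbb Z)$. For $i\neq j$, let $u_{ij}(t)$ be the unit matrix with the additional entry $t$ in the place $(i,j)$.

The matrices $u_{1j}$, $j=2,\dots,n$, generate an abelian group, namely the shears of Sec. 3. The matrices $u_{in}$, $i=1,\dots,n-1$, generate a second abelian group. Since $f$ is periodic under both, it has two absolutely convergent Fourier expansions $f=\sum_kP_kf=\sum_lQ_lf$, with

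$$R(u_{1j}(t))P_kf=e(k_jt)\,P_kf,\qquad R(u_{in}(t))Q_lf=e(l_it)\,Q_lf .\tag{16}$$

Here $k=(k_2,\dots,k_n)$ and $l=(l_1,\dots,l_{n-1})$, and $P_kf$ is the $k$-th term of (10). The matrices $\operatorname{diag}(1,\gamma')$ and $\operatorname{diag}(\gamma',1)$, with $\gamma'\in GL(n-1,\mathbb Z)$, permute the terms of the first and of the second expansion, respectively. Hence the vanishing of $P_kf$ depends only on $\gcd(k)$, and that of $Q_lf$ only on $\gcd(l)$.

The two groups have $u_{1n}$ in common. For an integer $r\ge1$, we therefore have

$$Z_rf:=\int_0^1e(-rt)\,R(u_{1n}(t))f\,dt=\sum_{k_n=r}P_kf=\sum_{l_1=r}Q_lf .\tag{17}$$

If $Z_rf=0$, every term in both sums vanishes, by uniqueness of Fourier series. This includes $k=(0,\dots,0,r)$ and $l=(r,0,\dots,0)$, and so all components with gcd equal to $r$ vanish.

We prove $Z_rf=0$ by induction. For $r=1$, all $k$ in (17) are primitive, and the claim is our assumption. For $r\ge2$, the induction hypothesis leaves in (17) only those $k$ and $l$ that are divisible by $r$. By (16), $Z_rf$ is then fixed by $u_{12}(1/r)$ and by $u_{2n}(1/r)$. It is also fixed by their commutator

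$$u_{12}(1/r)\,u_{2n}(1/r)\,u_{12}(-1/r)\,u_{2n}(-1/r)=u_{1n}(1/r^2).$$

But this element multiplies $Z_rf$ by $e(1/r)\ne1$. Thus $Z_rf=0$.

It follows that $f=P_0f$, so $f$ is fixed by all $u_{1j}(t)$. Conjugation with permutation matrices extends this to all $u_{ij}(t)$, and these generate $SL(n,\mathbb R)$. Consequently $W=h(V)$, q.e.d.

## 5. Decomposition of the energy

It remains to show that every admissible $G$ has the form (15).

We first invert $T_1$ on functions $g\in\mathcal S$ that vanish for large argument. For such $g$, Eq. (14) makes sense also for $p=-1$, with $\cosh$ in place of $\cos$. We have

$$T_pg(q)=\int_0^\infty g(q+t)\,t^{-1/2}\cos(2\pi\sqrt{pt})\,dt .$$

The Laplace transform of the kernel is $\sqrt{\pi/s}\;e^{-\pi^2p/s}$. Hence the convolution of the kernels for $p=1$ and $p=-1$ is the constant $\pi$. Since $T_{\pm1}$ commute with differentiation,

$$T_1^{-1}g=-\frac1\pi\,(T_{-1}g)' .\tag{18}$$

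If $g$ vanishes on $[q_0,\infty)$, so does $T_1^{-1}g$.

Now let $G$ be admissible. With a cutoff function, we split $G(1,q)=g_1(q)+g_2(q)$, where $g_1=0$ for $q\ge2$ and $g_2=0$ for $q\le1$. We put $\varphi:=T_1^{-1}g_1$.

The function $g_2(y^2)$ is an even Schwartz function of $y\in\mathbb R$, and so is its Fourier transform. By Whitney's theorem [4], a smooth even function of $u$ is a smooth function of $u^2$. We can therefore write this Fourier transform as $\Psi_1(1+u^2)$ with $\Psi_1\in\mathcal S$. Fourier inversion gives $T_q\Psi_1(1)=g_2(q)$. Thus

$$H(p,q):=G(p,q)-T_p\varphi(q)-T_q\Psi_1(p)$$

is admissible and vanishes on the line $p=1$. For every $q_0>0$, Eq. (13) yields

$$\frac d{dp}\int_{q_0}^\infty H^2\,dq=\frac2{\pi^2}\int_{q_0}^\infty(\partial_q\partial_pH)\,\partial_pH\,dq=-\frac1{\pi^2}\,\big(\partial_pH(p,q_0)\big)^2\le0 .\tag{19}$$

Hence $H=0$ for all $p\ge1$.

We now apply (18) in the variable $p$ and put $\Psi_2:=T_1^{-1}H(\cdot\,,1)$. The difference $K(p,q):=H(p,q)-T_q\Psi_2(p)$ solves (13) and vanishes on both lines $p=1$ and $q=1$. So

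$$K(p,q)=\pi^2\int_1^p\!\!\int_1^qK .$$

On a compact rectangle containing $(1,1)$, the $j$-fold iteration of this equation bounds $|K|$ by

$$\max|K|\cdot\frac{\big(\pi^2|p-1|\,|q-1|\big)^j}{(j!)^2}.$$

Therefore $K=0$, and $G$ has the form (15) with $\Psi=\Psi_1+\Psi_2$.

Given a Cauchy energy $W$, we have thus found $\varphi$ and $\psi=T_0^{\,2-n}\Psi$ such that $W-E_\varphi-E^*_\psi$ has profile zero. By Sec. 4, this difference is a function of $V$. By (7), it equals $A+B/V$, which is itself an Ewald sum. This establishes (8).

As for uniqueness, suppose that $E_\varphi+E^*_\psi=0$. By (15), $T_1\varphi(q)=-T_q\Psi(1)$, and the right-hand side is smooth up to $q=0$. Split $\varphi=\varphi_1+\varphi_2$, with $\varphi_1$ vanishing for large argument and $\varphi_2$ near $0$. Then $T_1\varphi_2$ is smooth up to $0$. So is $T_1\varphi_1$, and by (18) so is $\varphi_1$. Hence $\varphi(|x|^2)$ is a Schwartz function, and (6) gives

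$$E^*_{\psi+\hat\varphi}=\varphi(0)-\hat\varphi(0)/V .$$

The right-hand side has profile zero. Letting $q\to0$ in (15), we get $T_0^{\,n-1}(\psi+\hat\varphi)=0$. Thus $\psi=-\hat\varphi$, and then $\varphi(0)=\hat\varphi(0)=0$. Conversely, such pairs give the zero energy by (6). The proof of (A) is complete.

## 6. Cauchy relations and central forces

That central forces in a simple lattice imply the Cauchy relations goes back to Cauchy and Poisson; for derivations see Stakgold [5] and Braun and Schmidt [6]. The splitting (3) occurs already in Backus [7]. Its group-theoretical link to the Cauchy relations was drawn in [2] and developed by Itin and Hehl [8] and by Itin [9]. These algebraic results concern one state of the body. Müser, Sukhomlinov, and Pastewka [10] warn that the relations do not permit one to infer pair interactions, since many-body effects can cancel. For isotropic continua, Bellido, Cueto, and Mora-Corral [11] derived an identity that energies of bond-based models must obey. We know of no earlier converse of Cauchy's theorem for lattices.

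The closest mathematical results belong to the theory of automorphic forms. Tensorial second-order equations like (4) describe minimal representations [12], and for $SL(n)$ these representations are realized by Epstein's zeta function [13]. Minimal automorphic forms on $SL(n)$ are determined by their most degenerate Whittaker coefficients [14, 15]. Secs. 3 and 4 are in the spirit of that work, where commutator arguments of our type are familiar. A holomorphic analogue is the representation of singular modular forms by theta series [16]. We claim no novelty for homogeneous solutions of moderate growth, which fall within the automorphic theory. Statement (A) needs neither homogeneity, nor an eigenvalue equation, nor a growth condition, and its solutions depend on arbitrary functions.

We derive two converses of Cauchy's theorem from (A).

**(B)** *For $n\ge3$, a continuous energy satisfies (4) in the sense of distributions if and only if it is a locally uniform limit of finite-range central-force energies $E_\varphi$, $\varphi\in C_c^\infty(0,\infty)$. For a smooth energy, the convergence can be achieved with all derivatives.*

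Locally uniform limits preserve (4), so only one direction needs proof. Let $\mathcal C$ be the closure of the finite-range energies in $C^\infty(\mathcal P)$. Cutting off at $0$ and at $\infty$ shows that $\mathcal C$ contains $E_\varphi$ for all $\varphi\in\mathcal S$. For $\hat\chi\in C_c^\infty(0,\infty)$, Eq. (6) reads

$$E^*_{\hat\chi}=E_\chi+\chi(0).$$

Let the support of $\hat\chi$ shrink to $0$, with $\chi(0)=\int\hat\chi(|\xi|^2)\,d\xi=-1$ held fixed. On any compact subset of $\mathcal P$, the left-hand side eventually vanishes, so that $E_\chi=1$ there. Thus $\mathcal C$ contains the constants. By the same formula it contains $E^*_\psi$ for compactly supported $\psi$, and by cutting off for all $\psi\in\mathcal S$. In view of (A), this settles the smooth case.

If $W$ is only continuous, put $W_\kappa(C):=\int W(tC)\,\kappa(t)\,dt$ with $\kappa\in C_c^\infty(0,\infty)$. This is again an energy that solves (4). The operator $\mathcal L:=C_{ik}C_{jl}\partial^{ij}\partial^{kl}$ is elliptic, and (4) gives

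$$\mathcal LW_\kappa=C_{ik}C_{jl}\,\partial^{ik}\partial^{jl}W_\kappa=W_{(t^2\kappa)''}.$$

So all $\mathcal L^jW_\kappa$ are continuous, and $W_\kappa$ is smooth by elliptic regularity. As $\kappa$ concentrates at $t=1$ with unit mass, $W_\kappa\to W$ locally uniformly, q.e.d.

No limit is needed if the energy dies out when the crystal is pulled apart.

**(C)** *Let $n\ge3$ and $\sigma>n/2$. Let $W$ be a Cauchy energy with $W(tC)=O(t^{-\sigma})$ as $t\to\infty$, for each $C$. Then there is exactly one continuous function $\varphi$ on $(0,\infty)$, with $\varphi(t)=O(t^{-\sigma})$ at infinity, such that*

$$\boxed{\ W(C)={\sum_m}'\varphi(C[m])\quad\text{for all }C\in\mathcal P.\ }\tag{20}$$

Let $\mathcal X$ be the space of continuous functions $g$ on $(0,\infty)$ for which

$$\|g\|_\tau:=\sup_{t\ge\tau}t^\sigma|g(t)|<\infty\qquad\text{for all }\tau>0 .$$

The cohesive curves $W_C(t):=W(tC)$ belong to $\mathcal X$. The operators $\Lambda_Cg(t):=\sum'_mg(C[m]\,t)$ map $\mathcal X$ into itself and commute with each other, by absolute convergence.

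Choose $C_0=\operatorname{diag}(1,N,\dots,N)$ and write $\Lambda_{C_0}=2(1+S)$, where $S$ collects the terms with $m\ne\pm(1,0,\dots,0)$. For $N\ge1$, we have $\|Sg\|_\tau\le\theta\,\|g\|_\tau$, where $\theta$ is half the sum of $C_0[m]^{-\sigma}$ over these $m$. As $N\to\infty$, $\theta$ tends to $\sum_{j\ge2}j^{-2\sigma}<\frac14$. We fix $N>1$ with $\theta\le\frac12$. By the Neumann series, $\Lambda_{C_0}$ is a bijection of $\mathcal X$, and

$$\|\Lambda_{C_0}^{-1}g\|_\tau\le\|g\|_\tau .\tag{21}$$

The essential step is the reciprocity law

$$\Lambda_{C'}W_C=\Lambda_CW_{C'},\qquad C,C'\in\mathcal P .\tag{22}$$

For $W=E_\varphi$ with $\varphi\in\mathcal S$ it is clear, since $W_C=\Lambda_C\varphi$. Such energies satisfy the decay hypothesis. By (A), we may subtract one of them and assume that $W=E^*_\psi$. Then

$$\Lambda_{C_0}\psi(t)=(\det C_0)^{-1/2}\,t^{-n/2}\,W(C_0^{-1}/t)$$

is bounded as $t\to0$. Hence (21) gives $|\psi(t)|\le\text{const}\cdot t^{-\sigma}$ on all of $(0,\infty)$.

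Since $W_C(t)$ decreases rapidly as $t\to0$, the Mellin transform $M_C(s):=\int_0^\infty W_C(t)\,t^{s-1}dt$ is holomorphic for $\operatorname{Re}s<\sigma$. For $\operatorname{Re}s<n/2-\sigma$, the bound on $\psi$ permits termwise integration:

$$M_C(s)=V^{-1}\zeta_{C^{-1}}(\tfrac n2-s)\int_0^\infty\psi(t)\,t^{n/2-s-1}dt .$$

Here $\zeta_C(s):=\sum'_mC[m]^{-s}$. This function continues meromorphically to all $s$ and obeys Epstein's functional equation [17],

$$\pi^{-s}\,\Gamma(s)\,\zeta_C(s)=V^{-1}\pi^{s-n/2}\,\Gamma(\tfrac n2-s)\,\zeta_{C^{-1}}(\tfrac n2-s).$$

Thus $M_C(s)$ is $\zeta_C(s)$ times a factor independent of $C$. By analytic continuation, $\zeta_{C'}M_C=\zeta_CM_{C'}$ throughout $\operatorname{Re}s<\sigma$. In the strip $n/2<\operatorname{Re}s<\sigma$, these two products are the absolutely convergent Mellin transforms of the two sides of (22). This proves (22).

We return to the original $W$ and define

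$$\varphi:=\Lambda_{C_0}^{-1}W_{C_0}.\tag{23}$$

By (22), $\Lambda_{C_0}W_C=\Lambda_C\Lambda_{C_0}\varphi=\Lambda_{C_0}\Lambda_C\varphi$. Hence $W_C=\Lambda_C\varphi$, which at $t=1$ is (20). Conversely, (20) forces (23), q.e.d.

Formula (23) is the familiar inversion of a cohesive curve [18, 19], in which pair additivity is assumed. According to (C), the Cauchy relations guarantee that the potential extracted from this one curve gives the energy of every simple lattice.

The Cauchy relations also tie together lattices that are far apart in $\mathcal P$. We write $W(L)$ for the energy of a lattice $L$, which has $2^n-1$ sublattices $L'$ of index 2. A vector of $2L$ lies in all of them, and any other vector of $L$ lies in $2^{n-1}-1$ of them. Therefore

$$\sum_{L'}W(L')=(2^{n-1}-1)\,W(L)+2^{n-1}\,W(2L)\tag{24}$$

for all finite-range central-force energies. By (B), Eq. (24) holds for every Cauchy energy when $n\ge3$.

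No finite set of elastic constants at one state can replace the hypothesis "at every strain". Adding $(V-V_0)^{r+1}$ to a Cauchy energy leaves all constants up to order $r\geq2$ unchanged at the volume $V_0$, but by (7) it destroys (4). For real-analytic $W$, however, total symmetry of the constants of all orders at one state suffices. All derivatives of the difference of the two sides of (4) then vanish at that state.

Our conclusions concern the energy of homogeneously deformed simple lattices. They do not exclude many-body terms that cancel in all such states, and we have not treated lattices with a basis.

## 7. Isotropy

For $n=3$, the piece ${}^{(2)}c^{ijkl}$ is equivalent to the symmetric tensor

$$\Delta_{rs}:=\tfrac14\,\epsilon_{ril}\,\epsilon_{sjk}\,c^{ijkl},$$

see [2]. Itin [9] introduced the *partial Cauchy relations*, which demand only that $\Delta_{rs}$ be isotropic, that is, proportional to the metric $C_{rs}$. Let us impose these five relations at every strain:

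$$V\Delta_{rs}=\rho(C)\,C_{rs}.\tag{25}$$

By (2), $V\Delta_{rs}=2\operatorname{cof}(\partial)_{rs}W$, where $\operatorname{cof}(\partial)$ is the cofactor matrix of the commuting operators $\partial^{ij}$. Cramer's rule gives

$$\partial^{st}(V\Delta_{rs})=2\,\delta_r^t\,\det(\partial)\,W .$$

On the other hand, $\partial^{st}(\rho\,C_{rs})=C_{rs}\,\partial^{st}\rho+2\rho\,\delta_r^t$. Hence $\partial^{st}\rho$ is proportional to $C^{st}$, and thus to $\partial^{st}V$. The level sets of $V$ are connected, so $\rho=\rho(V)$. This is the reasoning of Schur's lemma in Riemannian geometry.

For an energy $h(V)$, Eq. (7) yields $V\Delta_{rs}=(Vh)''\,C_{rs}/(2V)$. If we choose $h$ with $(Vh)''=2V\rho$, then $W-h(V)$ is a Cauchy energy. Together with (A), we arrive at the following statement.

**(D)** *For $n=3$, a smooth energy satisfies the partial Cauchy relations at every strain if and only if*

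$$W=h(V)+E_\varphi+E^*_\psi\tag{26}$$

*with a smooth function $h$ and $\varphi,\psi\in\mathcal S$.*

The only freedom gained by dropping the sixth relation is thus an arbitrary volume energy.

## Appendix

For $n=2$, Ewald sums are still Cauchy energies and still limits of finite-range energies, by the same proofs. The converse statements in (A) and (B) are false.

The system (4) now consists of one equation, the second one in (11). Put $y:=\sqrt{D/a}$ and $z:=b+iy$, so that $C[m]=a\,|m^1+zm^2|^2$ and $V=ay$. With $\tau:=\ln V$, we have $2a\partial_a=\partial_\tau-y\partial_y$ and $2D\partial_D=\partial_\tau+y\partial_y$. The equation becomes

$$(\partial_\tau^2+\partial_\tau)\,W=y^2(\partial_b^2+\partial_y^2)\,W .\tag{27}$$

After the substitution $W=V^{-1/2}w$, this is the automorphic wave equation of Lax and Phillips [20]. Arbitrary smooth initial data on the hyperbolic plane have a unique smooth global solution, which propagates with unit speed. The group $GL(2,\mathbb Z)$ acts on $z$ by isometries and fixes $V$. By uniqueness, invariant data give a Cauchy energy.

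Choose $\eta\in C_c^\infty(1,\infty)$ with $\eta(10)=1$. At $V=2$, prescribe $\partial_\tau W=0$ and

$$W=\eta(y)\cos2\pi b\qquad\text{for }y>1 .$$

The images of the region $y>1$ under $GL(2,\mathbb Z)$ are equal or disjoint, and its stabilizer acts by $b\to\pm b+\text{integer}$. So we can extend the data by invariance, and by zero outside these images.

Let $L$ have $V=1$ and $z=\frac14+5i$. Its three sublattices of index 2 have $V=2$ and the shapes $2z$, $z/2$, and $(z+1)/2$. The energies of the last two cancel, so the left-hand side of (24) equals $\eta(10)\cos\pi=-1$.

The lattices $L$ and $2L$ have the shape $z$ and the volumes $1$ and $4$. Their energies depend only on the data in the hyperbolic disk of radius $\ln2$ about $z$, which lies in $y\ge\frac52$. There the data are odd under the reflection $b\to\frac12-b$, an isometry that fixes $z$. Hence $W(L)=W(2L)=0$, and the right-hand side of (24) vanishes.

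This Cauchy energy violates (24). It is therefore not even a pointwise limit of finite-range central-force energies, and it is not an Ewald sum. The comparison of a sum over sublattices with wave propagation is the device that Lindenstrauss and Venkatesh [21] used to construct cusp forms.
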